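\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ACW}{\mathrm{AC}_{\mathrm{WO}}}
\newcommand{\MCW}{\mathrm{MC}_{\mathrm{WO}}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title{An Easton-like Theorem for Well-Ordered Multiple Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The principle $\ACW$ states that every family $(X_\alpha \mid \alpha<\kappa)$
of non-empty sets, indexed by an arbitrary ordinal $\kappa$, has a choice
function. Well-ordered \emph{multiple} choice, $\MCW$, only asks for a sequence
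of non-empty finite subsets of the $X_\alpha$. Unrestricted multiple choice is
equivalent to the Axiom of Choice in $\ZF$, and the question arises whether
$\MCW$ is likewise equivalent to $\ACW$. If it were, it would make the spectrum
\[ \Sp=\{1\leqslant k<\omega \mid \text{some well-ordered family of $k$-element
   sets has no choice function}\} \]
empty. In $\ZF$ the set $S=\Sp$ omits $1$ and has two properties:
\begin{enumerate}[i.]
  \item $S$ is closed under addition;
  \item for each $k\in S$ there is a group $\Gamma\leqslant\Sym(k)$ without a
  common fixed point, all of whose proper subgroups have their index in $S$.
\end{enumerate}
It turns out that $\MCW$ adds nothing to this list.

\begin{theorem}\label{main}
  Let $M$ be a countable transitive model of $\ZFC+V{=}L$, and let $S\in M$ be a
  subset of $\omega\setminus 2$ satisfying i and ii. Then $M$ has a transitive
  extension $N$ with the same ordinals which satisfies $\ZF+\MCW$ and $\Sp=S$.
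  For every $k\in S$ there is in $N$ an $\omega$-sequence of $k$-element sets
  no infinite subsequence of which has a choice function.
\end{theorem}

One may take for $S$ the positive even numbers, or all numbers $\geqslant 2$.
So if $\ZF$ is consistent, then multiple choice at all ordinals simultaneously
does not imply $\ACW$. A mild hypothesis on sets of ordinals reverses the
answer.

\begin{theorem}\label{positive}
  In $\ZF+\MCW$, each of the following implies $\ACW$:
  \begin{enumerate}[(a)]
    \item choice for countable families of non-empty finite sets;
    \item the set ${}^{\omega}\alpha$ is well-orderable for every ordinal
    $\alpha$.
  \end{enumerate}
\end{theorem}

The principles $\ACW$ and $\MCW$ are Forms 40 and 328 of \cite{HR}. To our
knowledge, the published models separating them all have atoms. L\'evy
\cite{Levy} showed that with atoms even full multiple choice does not yield
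choice for countably many pairs; that this cannot be transferred to $\ZF$ is the
theorem of Felgner and Jech \cite{FJ} quoted at the beginning. Hypothesis (b) is
Shelah's axiom $\mathrm{AX}_4$ \cite{Shelah}. It holds in all permutation
models, and in all extensions of a model of $\ZFC$ without new
$\omega$-sequences of ordinals. Thus Theorem~\ref{positive} is false with atoms,
and no symmetric extension of a model of $\ZFC$ by countably closed forcing
separates the two principles. Conditions like i and ii are familiar from the
work of Mostowski, Gauntt and Truss on finite choice over plain $\ZF$, see
\cite{Mostowski,Truss73}. What is new in Theorem~\ref{main} is $\MCW$.

The method comes from the choiceless Easton theorem of Fernengel and Koepke
\cite{FK}. There a condition carries, besides Cohen information, a finitely
generated piece of the tree along which the Cohen sets are arranged. The part of
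a condition outside a given piece can be moved out of the way by a permutation,
and the model only has access to a ``cloud'' of finite variants of the generic
functions. We replace their trees by finite chains of graphs with group actions,
placed along the rationals. Since the rationals are dense, witnesses for
arbitrarily many sets $X_\alpha$ can be moved into one bounded interval. This
last device is known from permutation models of $\ACW$ with bounded supports.
The graphs code sets of sets of $\ldots$ of Cohen reals, in the spirit of Monro
\cite{Monro}.

\medskip

For completeness we first verify i and ii for $\Sp$. Suppose that a function
chooses from all disjoint unions $X_\alpha\sqcup Y_\beta$. Either for some
$\alpha$ it always chooses from $Y_\beta$, or for each $\alpha$ there is a least
$\beta$ at which it chooses from $X_\alpha$. So one of the two families has a
choice function, which gives i. For ii, take a minimal $\Gamma\leqslant\Sym(k)$
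such that some family $(X_\alpha)$ without a choice function admits a sequence
$(O_\alpha)$, where $O_\alpha$ is a $\Gamma$-orbit of bijections
$k\to X_\alpha$. A fixed point of $\Gamma$ would give a choice function. If a
proper subgroup $\Delta$ had its index outside $\Sp$, we could choose a
$\Delta$-orbit inside each $O_\alpha$, contrary to minimality.

Now let $M$ and $S$ be as in Theorem~\ref{main}, and work in $M$. If
$S=\emptyset$, take $N=M$. Otherwise let $(k_n\mid n<\omega)$ list each element
of $S$ infinitely often, and let $\Gamma_n\leqslant\Sym(k_n)$ be as in ii. For
finite groups $\Delta\leqslant\Gamma\times\Gamma'$ we have
$[\Gamma\times\Gamma':\Delta]=[\Gamma:\mathrm{pr}_\Gamma\Delta]\cdot
[\Gamma':\Delta\cap\Gamma']$. By i and induction, every proper subgroup of a
finite product of the $\Gamma_n$ has its index in $S$. Adding up the sizes of
orbits, we obtain:
\begin{equation}\label{fix}
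  \begin{gathered}
  \text{if $1\leqslant k\notin S$, then every action of a finite product}\\
  \text{of the $\Gamma_n$ on $k$ points has a fixed point.}
  \end{gathered}
\end{equation}

By a \emph{graph} we mean a countable graph whose points have \emph{levels}
$j<\omega$ and whose edges join consecutive levels. Subgraphs are induced.
Embeddings are injective and preserve levels, edges and non-edges. For $y\in B$
let $\nb_B(y)$ be the set of neighbours of $y$, and $\lo_B(y)$ the set of
neighbours on the level below. We write $=^*$ for equality up to a finite set.
\begin{itemize}
  \item A \emph{$j$-type over $A$} is a set $T$ of points of $A$ of levels
  $j\pm1$ such that $T$ is finite or $T=^*\lo_A(x)$ for some $x\in A$ of level
  $j$.

  \item A subgraph $A$ is \emph{tame} in $B$ if $\nb_B(y)\cap A$ is a $j$-type
  over $A$ whenever $y\in B\setminus A$ has level $j$.

  \item $C$ is \emph{rich} over $A$ if $A$ is tame in $C$ and the following
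  holds. For every $j$-type $T$ over $A$, every finite
  $Z\subseteq C\setminus A$ and every set $Z_0\subseteq Z$ of points of levels
  $j\pm1$, there is $y\in C\setminus(A\cup Z)$ of level $j$ with
  $\nb_C(y)\cap(A\cup Z)=T\cup Z_0$.

  \item An embedding $\varphi:A\to B$ is \emph{admissible} if some $C$ with
  $\varphi[A]\subseteq C\subseteq B$ is rich over $\varphi[A]$ and tame in $B$.
\end{itemize}
There are only countably many types over $A$, so a rich extension of $A$ can be
built by adding one point at a time. If $A$ is tame in $B$ and $T$ is a $j$-type
over $B$, then $T\cap A$ is a $j$-type over $A$. Indeed, $\lo_B(x)\cap A$ equals
$\lo_A(x)$ for $x\in A$, and it is almost equal to the type $\nb_B(x)\cap A$ for
$x\notin A$. Hence tameness is transitive, and admissible embeddings have tame
ranges and are closed under composition.

Any tame extension can be inserted into any admissible embedding:

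\begin{lemma}\label{factor}
  Let $\varphi:A\to B$ be admissible, let $\psi:A\to A'$ be an embedding with
  tame range, and let $Z\subseteq B\setminus\varphi[A]$ be finite. Then there is
  an admissible $\chi:A'\to B$ with $\chi\psi=\varphi$ and
  $\ran(\chi)\cap Z=\emptyset$.
\end{lemma}

\begin{proof}
  Regard $\varphi$ and $\psi$ as inclusions, and let $C$ witness admissibility.
  It suffices to embed $A'$ over $A$ into $C\setminus Z$ so that $C$ is rich
  over the range. We proceed in $\omega$ steps. At each step $\chi$ is an
  embedding defined on $A\cup U$ with $U$ finite, and a finite set
  $W\subseteq C\setminus\ran(\chi)$ is \emph{reserved}. Each $w\in W$ has been
  assigned a type $T_w$ over $A'$, for the level of $w$, such that
  \[ \nb_C(w)\cap\ran(\chi)=\chi[T_w\cap(A\cup U)]. \]
  The following three operations preserve this situation.

  To add $u\in A'$ to the domain, use richness to find
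  $\chi(u)\in C\setminus(\ran(\chi)\cup W)$, of the level of $u$, whose
  neighbours in $\ran(\chi)\cup W$ are
  \[ \chi[\nb_{A'}(u)\cap(A\cup U)]\cup\{w\in W\mid u\in T_w\}. \]
  This is possible because $\nb_{A'}(u)\cap A$ is a type over $A$.

  To reserve a given $w\in C\setminus(\ran(\chi)\cup W)$, let $T=\emptyset$ if
  $\nb_C(w)\cap A$ is finite. Otherwise let $T=\lo_{A'}(x)$, where $x\in A$ and
  $\nb_C(w)\cap A=^*\lo_A(x)$. Put
  $T_w=\chi^{-1}[\nb_C(w)]\cup(T\setminus(A\cup U))$. Then $T_w=^*T$.

  Finally, let a $j$-type $T$ over $A'$ and sets $Z_0\subseteq Z_1\subseteq W$
  be given, with $Z_0$ on levels $j\pm1$. Since $T\cap A$ is a $j$-type over
  $A$, there is $y\in C\setminus(\ran(\chi)\cup W)$ of level $j$ whose
  neighbours in $\ran(\chi)\cup W$ are $\chi[T\cap(A\cup U)]\cup Z_0$. Reserve
  $y$ with $T_y=T$.

  Begin by reserving $Z\cap C$. Arrange that every point of $A'$ enters the
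  domain, that every point of $C$ enters the range or is reserved, and that each
  of the countably many tasks $(j,T,Z_0,Z_1)$ is carried out at some time after
  $Z_1$ has been reserved, if that ever happens. In the end every
  $w\in C\setminus\chi[A']$ satisfies $\nb_C(w)\cap\chi[A']=\chi[T_w]$. So
  $\chi[A']$ is tame in $C$, and the third operation has provided richness.
\end{proof}

A group action can be extended along an admissible embedding at the cost of one
level. All actions on graphs are by automorphisms.

\begin{lemma}\label{action}
  Let a finite group $\Gamma$ act on $A$, trivially on the levels
  $\leqslant\ell$, where $\ell\geqslant1$. Then the action extends to a graph
  $B\supseteq A$ such that the inclusion is admissible and $\Gamma$ acts
  trivially on the levels $<\ell$ of $B$.
\end{lemma}

\begin{proof}
  Let $C$ be rich over $A$, and let $D$ consist of $A$ and the points of $C$ of
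  level $<\ell$. Let $\Gamma$ fix the points of $D\setminus A$. This is an
  action on the graph $D$, because an edge of $D$ not contained in $A$ has both
  ends on levels $\leqslant\ell$. Order $E=C\setminus D$ by $\prec$ in type
  $\omega$. For those $y\in E$ for which $\nb_C(y)\cap A$ is infinite, fix
  $x_y\in A$ of the same level with $\nb_C(y)\cap A=^*\lo_A(x_y)$.

  Let $B=D\cup(\Gamma\times E)$, identify $y\in E$ with $(1,y)$, and put
  $\gamma(\delta,y)=(\gamma\delta,y)$. The edges of $B$ are the
  $\Gamma$-translates of the edges of $C$, together with all
  $\{(\gamma,y),(\delta,z)\}$ such that
  \[ \gamma\neq\delta,\qquad y\prec z,\qquad x_y\text{ is defined},\qquad
     z\in\lo_C(\delta^{-1}\gamma x_y). \]
  This set of edges is $\Gamma$-invariant and induces the given graph on $C$.

  It remains to see that $C$ is tame in $B$. Let $\gamma\neq1$, and let $y\in E$
  have level $j\geqslant\ell$. Apart from some of the finitely many $z\prec y$,
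  the neighbours of $(\gamma,y)$ in $C$ are the elements of
  \[ \gamma[\nb_C(y)\cap D]\ \cup\
     \{z\in E\mid y\prec z,\ z\in\lo_C(\gamma x_y)\}, \]
  where the second set is empty if $x_y$ is undefined. If $j=\ell$, the second
  set is empty and the first is almost equal to $\lo_C(y)$. If $j>\ell$, then
  $\nb_C(y)\cap D=\nb_C(y)\cap A$. In that case the union is finite if $x_y$ is
  undefined. Otherwise the two sets are almost equal to $\lo_A(\gamma x_y)$ and
  $\lo_C(\gamma x_y)\setminus A$ respectively, so that the union is almost equal
  to $\lo_C(\gamma x_y)$.
\end{proof}

Let $Q=\mathbb{Q}\cap[0,\infty)$, and let $F\subseteq Q$ be finite with
$0\in F$. An \emph{$n$-chain on $F$} consists of
\begin{itemize}
  \item graphs $B_r$ for $r\in F$, with level $j$ contained in
  $\{j\}\times\omega$, each with an action of $\Gamma_n$ that is trivial on
  level $0$; we require that $B_0=\{\ell\}\times k_n$ for some $\ell\geqslant1$,
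  with $\Gamma_n$ acting on the second coordinate;

  \item admissible embeddings $\varphi_{rs}:B_r\to B_s$ for $r<s$ in $F$, with
  $\varphi_{st}\varphi_{rs}=\varphi_{rt}$; we put $\varphi_{rr}=\mathrm{id}$;

  \item \emph{colourings} $c_r$, which are finite partial functions from
  $(\text{level $0$ of }B_r)\times\omega$ to $2$, such that
  $c_r(y,i)=c_s(\varphi_{rs}(y),i)$, one side being defined iff the other is.
\end{itemize}
So the colourings are determined by the last one. The chain is \emph{coherent}
if all $\varphi_{rs}$ are $\Gamma_n$-equivariant.

The forcing $P$ consists of all
\[ p=(F,m,(K_n\mid n<m)) \]
where $F$ is as above, $m<\omega$, and $K_n$ is an $n$-chain on $F$. We let
$p'=(F',m',(K'_n\mid n<m'))\leqslant p$ iff
\begin{itemize}
  \item $F'\supseteq F$ and $m'\geqslant m$;
  \item for $n<m$, the chain $K'_n\restriction F$ has the same graphs, actions
  and embeddings as $K_n$, and its colourings extend those of $K_n$;
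  \item for $m\leqslant n<m'$, the chain $K'_n\restriction F$ is coherent.
\end{itemize}
This is a partial order. In any condition $m$ can be increased: start from
$B_0=\{|F|\}\times k_m$ and apply Lemma~\ref{action} $|F|-1$ times to get a
coherent $m$-chain on $F$. Any $r\in Q\setminus F$ can be added to $F$ without
changing $m$. To do so, let $q$ be the largest element of $F$ below $r$, and in
each $K_n$ take for $B_r$ a rich extension of $B_q$ with the trivial action. If
$F$ has a least element $t$ above $r$, factor $\varphi_{qt}$ through $B_r$ by
Lemma~\ref{factor}.

Let $G$ be $M$-generic for $P$. It determines graphs $B^n_r$ with actions of
$\Gamma_n$, embeddings $\varphi^n_{rs}$ and total colourings $c^n_r$, for all
$n<\omega$ and $r\leqslant s$ in $Q$. By the last clause in the definition of
the order,
\begin{equation}\label{coh}
  \text{for $r\leqslant s$, the map $\varphi^n_{rs}$ is equivariant for all but
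  finitely many $n$.}
\end{equation}
We evaluate the points $y\in B^n_r$ by recursion on their level:
\[ e^n_r(y)=\begin{cases}
  \{i<\omega\mid c^n_r(y,i)=1\} & \text{on level }0,\\[2pt]
  \{e^n_s(w)\mid s\geqslant r,\ w\in\lo_{B^n_s}(\varphi^n_{rs}(y))\}
    & \text{on higher levels.}
\end{cases} \]
Then $e^n_s\varphi^n_{rs}=e^n_r$. Every $e^n_r$ is injective on each level. On
level $0$ this holds by genericity. If $y\neq y'$ have level $j+1$ and $s>r$,
then admissibility gives $w\in B^n_s$ of level $j$ which is adjacent to
$\varphi^n_{rs}(y)$ and not to $\varphi^n_{rs}(y')$. Injectivity on level $j$,
at all stages, yields $e^n_s(w)\in e^n_r(y)\setminus e^n_r(y')$. In particular
\[ R_n=\ran(e^n_0) \]
has exactly $k_n$ elements.

For $q\in Q$ let $d_q$ be the system of all graphs $B^n_r$ with their actions,
embeddings $\varphi^n_{rs}$ and colourings $c^n_r$, where $n<\omega$ and
$r\leqslant s\leqslant q$. For $l<\omega$ put
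\[ z_q=\bigl(\{e^n_q\circ\gamma\mid\gamma\in\Gamma_n\}\bigm| n<\omega\bigr),
   \qquad a_{q,l}=\bigl(d_q,\ z_q,\ (e^n_q\mid n<l)\bigr). \]
Thus $a_{q,l}$ specifies the first $l$ evaluations exactly, and each of the
others up to finitely many possibilities. The group $\prod_{n<l}\Gamma_n$ acts
on such triples from the right: $a_{q,l}\gamma$ arises by replacing $e^n_q$ with
$e^n_q\circ\gamma_n$ in the third component. A superscript $H$ indicates that an
object is formed from another generic filter $H$.

The forcing has two kinds of symmetries. A \emph{shift} is an order automorphism
$\pi\in M$ of $Q$. It acts on $P$ by renaming the elements of $F$. The triple
$a^{\pi G}_{\pi q,l}$ is obtained from $a_{q,l}$ by renaming the indices in
$d_q$. In particular $a^{\pi G}_{q,l}=a_{q,l}$ if $\pi$ is the identity on
$[0,q]$.

For $q\in Q$ and $\gamma\in\prod_{n<l}\Gamma_n$, the \emph{twist} $\tau$ by
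$\gamma$ at $q$ is defined on the dense open set of conditions with $q\in F$ and
$m\geqslant l$. In each $K_n$ with $n<l$ it replaces
\[ \varphi_{rs}\quad\text{by}\quad\varphi_{qs}\,\gamma_n\,\varphi_{rq}
   \qquad\text{for all }r\leqslant q<s. \]
The new maps again form a commuting system. They are admissible, since
$\varphi_{qs}\gamma_n$ has the same range as $\varphi_{qs}$. They agree with the
old maps on level $0$, so the colourings can be kept. Between conditions in the
domain of $\tau$, the coherence clause concerns only $n\geqslant l$. Hence
$\tau$ is an automorphism of its domain, whose inverse is the twist by
$\gamma^{-1}$, and it carries $G$ to a generic filter $\tau G$ with
$M[\tau G]=M[G]$. For $s>q$ the evaluations $e^n_s$ are not affected, so
$a^{\tau G}_{s,i}$ can be computed from $a_{s,i}$, $q$ and $\gamma$. From
$e^n_q=e^n_s\varphi^n_{qs}$ we get
\begin{equation}\label{twist}
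  a^{\tau G}_{q,l}=a_{q,l}\,\gamma .
\end{equation}

The \emph{cloud} of $G$ is
\[ \mathcal{C}=\{a^H_{q,l}\mid q\in Q,\ l<\omega,\ H\text{ arises from $G$ by
   finitely many shifts and twists}\}. \]
It has a canonical name, and $\mathcal{C}^H=\mathcal{C}$ for all these $H$. Our
model is
\[ N=\mathrm{HOD}(\mathcal{C})^{M[G]}, \]
the class of sets hereditarily definable in $M[G]$ from ordinals, $\mathcal{C}$
and finitely many elements of $\mathcal{C}$. It is a transitive model of $\ZF$
\cite[Chapter 13]{JechST}, and it contains $M=L^{M[G]}$.

From now on, ``definable from $a$'' means definable in $M[G]$ from $a$,
$\mathcal{C}$ and ordinals. Parameters from $M$ are then available as well. By
reflection there is an operation $\Def$, defined in $M[G]$ from $\mathcal{C}$,
such that for every $a$ the sets definable from $a$ are exactly the
$\Def(\eta,a)$ with $\eta\in\Ord$.

If $q\leqslant s$, then $a_{q,i}$ is definable from $a_{s,l}$ for all
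sufficiently large $l$. Indeed, $e^n_q=e^n_s\varphi^n_{qs}$ for $n<l$, and by
\eqref{coh} we have $z_q(n)=\{e\circ\varphi^n_{qs}\mid e\in z_s(n)\}$ for
$n\geqslant l$. This holds for every generic filter. By the above description of
shifts and twists, and induction on their number, each element of $\mathcal{C}$
is definable from some $a_{q,l}$. Consequently \emph{every element of $N$ is
definable from some $a_{q,l}$}. All the values $e^n_r(y)$ belong to $N$, and so
does the sequence $(R_n\mid n<\omega)$, which is definable from $z_0$.

Say that conditions $p$ and $p'$ \emph{agree up to $q$} if $q\in F\cap F'$,
$m=m'$, $F\cap[0,q]=F'\cap[0,q]$, and their chains, colourings included, have
the same restrictions to this set. The next lemma corresponds to Lemma~1 in the
preliminary report \cite{FK}.

\begin{lemma}\label{compatible}
  If $p$ and $p'$ agree up to $q$ and $s>q$, then there is a shift $\pi$ such
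  that
  \begin{itemize}
    \item $\pi$ is the identity on $[0,q]$, and $\pi[F']\subseteq[0,s)$;
    \item $p$ and $\pi p'$ have a common extension.
  \end{itemize}
\end{lemma}

\begin{proof}
  Take $\pi$ fixing $[0,q]$ pointwise such that $\pi[F']$ lies below $s$ and
  below all elements of $F\setminus[0,q]$. Write $p'$ for $\pi p'$. If
  $q=\max F$ or $q=\max F'$, one condition extends the other. Otherwise let
  $r=\max F'$ and $t=\min(F\setminus[0,q])$, so that $q<r<t$.

  Fix $n<m$. Lemma~\ref{factor} gives an admissible $\chi:B'_r\to B_t$ with
  $\chi\varphi'_{qr}=\varphi_{qt}$, whose range avoids the finitely many points
  of $B_t\setminus\ran(\varphi_{qt})$ mentioned by $c_t$. Join the two chains by
  $\chi$. The resulting system on $F\cup F'$ contains all the old embeddings.
  Transport $c'_r$ to its last graph. A point which is mentioned both by this
  colouring and by the last colouring of $K_n$ comes from $B_q$, where both
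  agree with $c_q$. So their union is a colouring. The chains obtained in this
  way form a common extension. As $m$ is unchanged, the coherence clause is
  void.
\end{proof}

Combining shifts with twists shows that the finite ambiguities in $z_q$ cannot
be resolved:

\begin{lemma}\label{indiscernible}
  Let $\gamma\in\prod_{n<l}\Gamma_n$. Then $a_{q,l}$ and $a_{q,l}\gamma$ satisfy
  the same formulas in $M[G]$ with parameters from $M\cup\{\mathcal{C}\}$.
\end{lemma}

\begin{proof}
  Otherwise some $p$ with $q\in F$ and $m\geqslant l$ forces
  $\theta(\dot a_{q,l})\wedge\neg\theta(\dot a_{q,l}\gamma)$ for such a formula
  $\theta$. Let $\tau$ be the twist by $\gamma$ at $q$. Then $p$ and $\tau p$
  agree up to $q$. By Lemma~\ref{compatible} there are a shift $\pi$ fixing
  $[0,q]$ pointwise and a generic $H$ containing $p$ and $\pi\tau p$. The filter
  $H'=\tau^{-1}\pi^{-1}H$ also contains $p$, and it yields the same extension
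  and the same cloud as $H$. By \eqref{twist},
  $a^H_{q,l}=a^{H'}_{q,l}\gamma$. So $\theta(a^H_{q,l})$ holds because $p\in H$,
  and fails because $p\in H'$.
\end{proof}

Shifts alone give an approximation property:

\begin{lemma}\label{approx}
  Let $X\in N$ be non-empty and definable from $a_{q,i}$, and let $s>q$. Then
  some element of $X$ is definable from some $a_{r,l}$ with $r<s$. If $X$ is
  finite, then all its elements are definable from a single $a_{s,l}$.
\end{lemma}

\begin{proof}
  Let $X=\Def(\eta,a_{q,i})$, and let $\Def(\zeta,a_{t,l})$ be any element of
  $X$. Take $p\in G$ with $q,t\in F$ forcing
  \[ \Def(\zeta,\dot a_{t,l})\in\Def(\eta,\dot a_{q,i}). \]
  Every extension of $p$ agrees with itself up to $q$. By
  Lemma~\ref{compatible}, the conditions which extend $\pi p$ for some shift
  $\pi$ with $\pi\restriction[0,q]=\mathrm{id}$ and $\pi t<s$ are therefore
  dense below $p$. So $\pi p\in G$ for one such $\pi$. Then $H=\pi^{-1}G$
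  contains $p$, and $a^H_{q,i}=a_{q,i}$. Hence $\Def(\zeta,a^H_{t,l})\in X$, and
  this element is definable from $a_{\pi t,l}$.

  After removing this element we are left with a set definable from some
  $a_{q',i'}$ with $q'=\max(q,\pi t)<s$. The second claim follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Let $(X_\alpha\mid\alpha<\kappa)\in N$ be a family of non-empty sets. It is
  definable from some $a_{q,i}$, and so is each $X_\alpha$. Put $s=q+1$, and fix
  $j$ such that $a_{q,i}$ is definable from $b=a_{s,j}$. For $l\geqslant j$ let
  \[ \Delta_l=\prod_{j\leqslant n<l}\Gamma_n,\qquad
     O_l=\{a_{s,l}\gamma\mid\gamma\in\Delta_l\}. \]
  The finite set $O_l$ consists of all ways of prolonging the third component of
  $b$ to length $l$ by elements of the sets $z_s(n)$. So $(O_l\mid l\geqslant j)$
  is definable from $b$.

  By Lemma~\ref{approx}, for each $\alpha$ there are $l$ and $\eta$ such that
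  \[ X_\alpha\cap\{\Def(\eta,a)\mid a\in O_l\}\neq\emptyset . \]
  Assign to $\alpha$ this finite intersection for the lexicographically least
  such pair $(l,\eta)$. The assignment is definable from $b$ and is a subset of
  $N$, so it belongs to $N$. Thus $N\models\MCW$.

  Next suppose that all $X_\alpha$ have $k$ elements, where $k\notin S$. Fix
  $\alpha$. By Lemma~\ref{approx} there is a bijection $u:k\to X_\alpha$ of the
  form $u=\Def(\eta,a_{s,l})$ with $l\geqslant j$. Put $u_a=\Def(\eta,a)$ for
  $a\in O_l$. Each $a\in O_l$ restricts to $b$, from which $X_\alpha$ is
  definable. By Lemma~\ref{indiscernible}, each $u_a$ is therefore a bijection
  from $k$ onto $X_\alpha$. For $\gamma\in\Delta_l$ let $\rho(\gamma)\in\Sym(k)$
  be such that
  \[ u_{a\gamma}=u_a\circ\rho(\gamma) \]
  holds for $a=a_{s,l}$. By Lemma~\ref{indiscernible} again, this equation holds
  for all $a\in O_l$. It follows that $\rho$ is a homomorphism, and by
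  \eqref{fix} its image has a fixed point $\nu<k$. Then $u_a(\nu)$ does not
  depend on $a\in O_l$, so it is an element of $X_\alpha$ definable from $b$.
  Choosing from each $X_\alpha$ the element $\Def(\zeta,b)$ with least $\zeta$
  gives a choice function in $N$. Thus $\Sp^N\subseteq S$.

  Finally suppose that $f\in N$ has an infinite domain contained in $\omega$,
  and that $f(n)\in R_n$ on this domain. Let $f=\Def(\eta,a_{q,i})$. By
  \eqref{coh} there is $n\geqslant i$ in $\dom(f)$ such that $\varphi^n_{0q}$ is
  equivariant. Take $y\in B^n_0$ with
  \[ f(n)=e^n_0(y)=e^n_q(\varphi^n_{0q}(y)), \]
  and $\gamma\in\Gamma_n$ with $\gamma y\neq y$. The equality of the outer terms
  is a statement about $a_{q,n+1}$. Acting by $\gamma$ in the last coordinate
  does not change $a_{q,i}$, so Lemma~\ref{indiscernible} gives
  \[ f(n)=e^n_q(\gamma\varphi^n_{0q}(y))=e^n_0(\gamma y). \]
  This contradicts the injectivity of $e^n_0$. For $k\in S$, the sets $R_n$ with
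  $k_n=k$ therefore form the required sequence, and $\Sp^N=S$.
\end{proof}

We turn to Theorem~\ref{positive} and argue in $\ZF+\MCW$. The loss of a level
in Lemma~\ref{action} reflects the fact that multiple choice lets one describe
sets by means of sets of smaller rank. Under (b), this descent can be played off
against a description of essentially minimal rank.

Call a set \emph{thin} if it is the union of a well-ordered family of finite
sets. A \emph{presentation} of a thin set is a prewellordering of it with finite
classes. Given a well-ordered family of finite sets of presentations, the union
of all their fields is thin: for each index and each $\beta$, unite the
$\beta$-th classes of the finitely many presentations. Say that $Y'$
\emph{separates} $Y$ if it meets $x\mathbin{\triangle}y$ for all distinct
$x,y\in Y$. Every thin $Y\subseteq V_\xi$ is separated by a thin
$Y'\subseteq V_\xi$. To see this, use $\MCW$ to select, for any two classes of a
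presentation, finitely many finite subsets of $V_\xi$ which separate their
union.

The rank argument in the next proof is adapted from Jensen's proof that $\ACW$
implies dependent choice \cite[Theorem 8.2]{JechAC}.

\begin{lemma}\label{thin}
  Let $\alpha>\omega$ be a limit ordinal such that, for all $\xi<\alpha$, every
  $\omega$-sequence of finite subsets of $V_\xi$ has a countable union. Then
  every thin $Y\subseteq V_\xi$ with $\xi<\alpha$ is well-orderable.
\end{lemma}

\begin{proof}
  Let $T$ be the tree of finite sequences of presentations of thin sets
  $Y=Y_0\subseteq Y_1\subseteq\dots\subseteq Y_n\subseteq V_\xi$ in which each
  $Y_{i+1}$ separates $Y_i$. Every node has a proper extension, and
  $T\subseteq V_\zeta$ for some $\zeta<\alpha$.

  Suppose that $T$ has no infinite branch. Then every non-empty thin
  $W\subseteq T$ has a maximal node. For otherwise a presentation of $W$ lets us
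  define non-empty finite sets $W_i\subseteq W$ such that every node of $W_i$
  has a proper extension in $W_{i+1}$; their union is countable and yields a
  branch. So every thin $W\subseteq T$ carries a rank function
  \[ \rho_W(t)=\sup\{\rho_W(t')+1\mid t\subsetneq t'\in W\}, \]
  and these ranks do not decrease when $W$ is enlarged. For fixed $t$, the
  values $\rho_W(t)$ have a maximum $\rho(t)$: select for each value finitely
  many presented sets $W$ attaining it, and form the union. If $t\subsetneq t'$,
  then adding $t$ to a set attaining $\rho(t')$ shows that $\rho(t)>\rho(t')$. A
  node with least $\rho(t)$ thus has no proper extension, a contradiction.

  An infinite branch gives a thin set $Y_\omega=\bigcup_iY_i$ which separates
  itself. Fix a presentation of $Y_\omega$. Order its elements first by rank,
  then by class, and then lexicographically by their intersections with the part
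  of $Y_\omega$ of smaller rank, which is already well-ordered by recursion. As
  the classes are finite, this is a well-ordering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{positive}]
  Suppose first that every $\omega$-sequence of finite sets has a countable
  union, as is the case under (a). By Lemma~\ref{thin} all thin sets are
  well-orderable. Together with $\MCW$ this gives $\ACW$.

  Now assume (b), and towards a contradiction let $\alpha$ be least such that
  some $\omega$-sequence of finite sets $U_n\subseteq V_\alpha$ has an
  uncountable union. Then $\alpha>\omega$. If $\alpha=\beta+1$, then $\MCW$
  provides a sequence of finite subsets of $V_\beta$ separating the $U_n$. Its
  union is countable and induces linear orders on all $U_n$ simultaneously,
  which is impossible. So $\alpha$ is a limit, and Lemma~\ref{thin} applies to
  it. Let $P_n\subseteq V_\alpha$ be the finite set of bijections
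  $|U_n|\to U_n$. The family $(P_n)$ has no choice function.

  A \emph{rule} consists of a presented thin set $Y\subseteq V_\alpha$ and a
  function $h$ from a subset of $\Ord\times Y^{<\omega}$ to $\bigcup_nP_n$ whose
  range meets every $P_n$. One example is $Y=\bigcup_nP_n$ with
  $h(0,\langle x\rangle)=x$. The \emph{rate} $g_h:\omega\to\alpha$ of a rule is
  given by
  \[ g_h(n)=\min\{\xi\mid h(\beta,w)\in P_n\text{ for some $\beta$ and some }
     w\in(V_\xi)^{<\omega}\}. \]
  We prove three claims. Finite sequences of ordinals and truth values will
  tacitly be coded by single ordinals.

  (A) \emph{Every rate is unbounded in $\alpha$.} If $g_h$ is bounded by
  $\xi<\alpha$, then $\dom(h)\cap(\Ord\times(V_\xi)^{<\omega})$ is
  well-orderable by Lemma~\ref{thin}. Its image meets every $P_n$, which yields
  a choice function.

  (B) \emph{For every rule $h$ there is a rule $h'$ such that
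  $g_{h'}(n)<g_h(n)$ whenever $g_h(n)>0$.} Let the thin set
  $Y'\subseteq V_\alpha$ separate $Y$. A \emph{description} of
  $w\in Y^{<\omega}$ relative to $v\in(Y')^{<\omega}$ lists the rank and the
  number of the class of each entry of $w$, and says which entries of $v$ are
  elements of which entries of $w$. Put $h'(\beta',v)=h(\beta,w)$ whenever
  $\beta'$ codes $\beta$ and a description relative to $v$ which fits exactly
  one tuple $w$, and $(\beta,w)\in\dom(h)$. For $x\in Y$ there are only finitely
  many other elements of the same class and rank, and each is separated from $x$
  by an element of $Y'$ of smaller rank. So every non-empty $w$ is determined by
  its description relative to some $v$ whose entries have rank below the largest
  rank of an entry of $w$. For empty $w$ take empty $v$. Hence $h'$ is a rule as
  required.

  (C) \emph{There is a rule $h^*$ such that for every rate $g$ there is
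  $\xi<\alpha$ with $g_{h^*}(n)\leqslant\max(g(n),\xi)$ for all $n$.} By (b) the
  rates can be indexed by ordinals. Using $\MCW$, select for each rate $g$ a
  non-empty finite set $\Phi_g$ from the rules of least rank with rate $g$. Let
  $Y^*$ be the union of $\bigcup_nP_n$ and the thin sets of all selected rules.
  Then $Y^*$ is thin. A \emph{test} is a finite list of equations
  ``$h(\beta_i,w_i)=x_i$'', where $w_i\in(Y^*)^{<\omega}$ and $x_i\in Y^*$, each
  marked true or false. Code $g$, a test and a pair $(\beta,w)$ by a pair
  $(\beta^*,v)$, where $v$ is the concatenation of $w$, the $w_i$ and the $x_i$,
  and the ordinal $\beta^*$ codes the remaining data. Put
  $h^*(\beta^*,v)=h(\beta,w)$ if exactly one function $h$ occurring in $\Phi_g$
  passes the test, and $(\beta,w)\in\dom(h)$. Given $g$, some test singles out
  one of the finitely many functions in $\Phi_g$. The finitely many elements of
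  $Y^*$ in that test lie in some $V_\xi$ with $\xi<\alpha$. This shows that
  $h^*$ is a rule and that this $\xi$ works for $g$.

  Apply (B) to $h^*$, and then (C) to the rate $g$ of the resulting rule. By (A)
  there is $n$ with $g_{h^*}(n)>\xi$. For this $n$ we get
  $g_{h^*}(n)\leqslant g(n)<g_{h^*}(n)$, a contradiction.
\end{proof}

The well-ordered index sets in Theorem~\ref{main} cannot be replaced by linearly
ordered ones, by the known argument for ordinary choice (see \cite{Truss78}).
The injective, non-surjective maps from ordinals into $\mathcal{P}(\kappa)$ form
a set which is linearly ordered lexicographically. Multiple choice for the
complements of their ranges, followed by taking lexicographic minima, prolongs
each of them by one step and so well-orders $\mathcal{P}(\kappa)$. In $\ZF$ the
well-orderability of all these power sets is equivalent to the Axiom of Choice
\cite[Theorem 9.1]{JechAC}.

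\end{document}
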